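# Irreducibility of generalized conformal modules by a least monomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhao gave a sufficient condition for the irreducibility of the generalized conformal $\mathfrak o(n+2,\mathbb C)$-module $\mathbb C[x_1,\dots,x_n]\otimes V(\mu)$. We prove a slightly stronger statement in one page, for even and odd $n$ together, by examining the least monomial missing from a submodule. The proof uses no tensor product decomposition, Casimir operator, central character or determinant formula. The part of their theorem concerning $\mu=0$ is false as stated. We give counterexamples and an elementary proof of the correct statement.

## 1. Introduction

### 1.1. The modules

Let $n\ge 3$, $m=\lfloor n/2\rfloor$ and $\mathbb N=\{0,1,2,\dots\}$. For $1\le a\le n$ write $\bar a=n+1-a$. Put

$$
\mathcal A=\mathbb C[x_1,\dots,x_n],\qquad \partial_a=\frac{\partial}{\partial x_a},\qquad D=\sum_c x_c\partial_c,\qquad q=\frac12\sum_c x_cx_{\bar c}.
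$$

The Lie algebra $\mathfrak o(n,\mathbb C)$ is spanned by the matrices $F_{ac}=E_{ac}-E_{\bar c\bar a}$. Let $V=V(\mu)$ be its finite-dimensional irreducible module of highest weight $\mu=(\mu_1,\dots,\mu_m)$, and let $b\in\mathbb C$.

The *generalized conformal module* is $\widehat V=\mathcal A\otimes V$, on which $\mathfrak o(n+2,\mathbb C)$ acts through the span of the operators

$$
\begin{gathered}
\partial_a,\qquad D+b,\qquad R_{ac}=x_a\partial_c-x_{\bar c}\partial_{\bar a}+F_{ac},\\
J_a=x_a(D+b)-q\,\partial_{\bar a}+\sum_c x_cF_{ac}.
\end{gathered}\tag{1}
$$

Here $F_{ac}$ acts on the factor $V$. This is the definition in [XZ, (2.50)–(2.58), (3.38)–(3.47)], which comes from Shen's mixed product [S]. We have only renamed the variables $x_{m+i}$ and $x_0$ used there as $x_{\bar i}$ and $x_{m+1}$.

Let $\iota$ be the largest index $i\le m$ with $\mu_i=\mu_1$, and set

$$
\beta=\mu_1+n-\iota-1 .
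$$

### 1.2. Results

**Theorem 1.** *If $\widehat{V(\mu)}$ is reducible, then either $b\in\beta-\mathbb N$, or $n$ is odd and $b\in m-\frac12\mathbb N$.*

This contains the Main Theorem of [XZ] for $\mu\ne0$. For odd $n$ it is the same statement. For even $n$ it is stronger, because [XZ] also assumes $b\notin m-1-\frac12\mathbb N$ to obtain irreducibility.

**Theorem 2.** *Let $\mu=0$, so that $\widehat V=\mathcal A$.*

1. *The module $\mathcal A$ is irreducible if and only if $b\notin(-\mathbb N)\cup(\frac n2-1-\mathbb N)$.*
2. *For $b=0$ it is the natural conformal module, and $\mathbb C$ is a trivial submodule. The quotient $\mathcal A/\mathbb C$ is irreducible if and only if $n$ is odd.*

**A correction.** The Main Theorem of [XZ] asserts that $\mathcal A$ is irreducible whenever $b\notin-\mathbb N$, and that $\mathcal A/\mathbb C$ is irreducible for $b=0$ and every $n$. Both assertions are false, as Section 3 shows:

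- For $b=\frac n2-1>0$, the harmonic polynomials form a nonzero proper submodule.
- For $b=0$ and even $n$, the kernel of the $(n/2)$-th power of the Laplacian is a submodule strictly between $\mathbb C$ and $\mathcal A$.

The gap is in [XZ, (2.116)]. The product there vanishes when $\ell=2r$, so the argument never reaches the powers of $q$. Theorem 2 determines exactly when these two assertions hold, and it includes the remaining assertions of [XZ] about $\mu=0$.

### 1.3. Earlier proofs and what is new

There are two established routes to these results.

*The direct route* is that of [XZ]; see also [X, §7.3]. It decomposes $\mathbb C^n\otimes V$ by Pieri's formula and computes the spectrum of the split Casimir operator on this space. It identifies that operator with the action in degree one, evaluates a second invariant operator, and inducts on the degree. Even and odd $n$ are treated separately. For $\mu=0$ it uses the decomposition into spherical harmonics.

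*The general route* uses the fact that the graded dual of $\widehat V$ is a generalized Verma module. Harish-Chandra's theorem on central characters then gives sufficient conditions for irreducibility. Jantzen's criterion [J], which rests on his determinant formula, gives a necessary and sufficient condition. This is the strongest known result. It has been worked out for the conformal algebra by Penedones, Trevisani and Yamazaki [PTY, §6], and for all classical Lie algebras by Xiao and Zhang [XiZ]. In particular, Theorem 2(1) is the dual form of a result of He [He, Theorem 1.1(iii), (iv)]. Deductions along this route can be short, but the work lies in the general theorems they quote.

**What is new is the proof.** We do not claim new irreducibility criteria. Our proof of Theorem 1 uses only the formulas (1) and the first properties of a highest weight vector. Its one computation applies

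$$
J_a-\sum_{c<a}R_{ac}\,x_c
$$

to a single vector. This replaces Pieri's formula, the Casimir spectrum and the second invariant operator together. Theorem 2 follows from two polynomial identities, without spherical harmonics.

Some ingredients are borrowed. The opening step, differentiating down to $1\otimes V$, is as in [XZ]. Choosing a least monomial is the usual device of Gröbner basis theory. Following only an extreme weight vector of $V$ resembles the use of leading terms of singular vectors, as in [CC]. Identity (6) below is a special case of [XZ, Lemmas 2.5 and 3.5], and the conformal covariance of powers of the Laplacian is classical. We derive both directly.

## 2. Proof of Theorem 1

Let $v$ be a highest weight vector of $V$. Define $\mu_a$ for all $1\le a\le n$ by $\mu_{\bar a}=-\mu_a$, so that $\mu_{m+1}=0$ when $n$ is odd. We use three textbook facts [Hu, §§20–21]:

- **(V1)** $F_{ac}v=0$ for $a<c$, and $F_{aa}v=\mu_av$.
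- **(V2)** $\mu_1+\mu_a\in\mathbb N$ whenever $a\ne\bar a$.
- **(V3)** $F_{a,a-1}v=0$ whenever $a>\bar\iota$.

Fact (V1) defines $v$, and (V2) holds because $\mu$ is dominant integral. For (V3), put $i=\bar a<\iota$. Then $F_{a,a-1}=-F_{i+1,i}$ is a lowering operator for the simple root $\varepsilon_i-\varepsilon_{i+1}$, and it kills $v$ because $\mu_i=\mu_{i+1}$.

**Step 1: the least missing monomial.** Let $W$ be a nonzero proper submodule of $\widehat V$. Differentiating a nonzero element of $W$ suitably gives a nonzero element of $W\cap(1\otimes V)$. Since $R_{ac}$ acts on $1\otimes V$ as $F_{ac}$, we get $1\otimes V\subset W$.

By the formula for $R_{ac}$, the subspace $\{u\in V:\mathcal A\otimes u\subset W\}$ is stable under every $F_{ac}$. It is not $V$, so it is zero. Hence $g\otimes v\notin W$ for some monomial $g$.

Order the monomials lexicographically, comparing first the exponents of $x_n$, then those of $x_{n-1}$, and so on. This is a well-ordering, so we may take $g$ to be least. Then $g\neq1$. Let $a$ be the smallest index such that $x_a$ divides $g$, and write

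$$
g=x_af,\qquad k=\deg f .
$$

For polynomials $p,p'$, write $p\equiv p'$ if $(p-p')\otimes v\in W$. Thus $g\not\equiv0$, while every smaller monomial is $\equiv0$. In particular $f\equiv0$, and $x_cf\equiv0$ for $c<a$.

**Step 2: one subtraction.** By the choice of $a$, we have $\partial_cf=0$ for $c<a$. So (1) and (V1) show that $W$ contains the vectors

$$
J_a(f\otimes v)=\big[(b+k+\mu_a)g-q\,\partial_{\bar a}f\big]\otimes v+\sum_{c<a}x_cf\otimes F_{ac}v \tag{2}
$$

and, for each $c<a$,

$$
R_{ac}(x_cf\otimes v)=\big[(1-\delta_{c,\bar a})g-x_cx_{\bar c}\,\partial_{\bar a}f\big]\otimes v+x_cf\otimes F_{ac}v. \tag{3}
$$

Subtract all the vectors (3) from (2). The terms containing $F_{ac}v$ cancel, leaving

$$
(b+k+\mu_a-N)\,g\;\equiv\;\Big(q-\sum_{c<a}x_cx_{\bar c}\Big)\partial_{\bar a}f, \tag{4}
$$

where $N=a-1$ if $a\le\bar a$, and $N=a-2$ if $a>\bar a$.

**Step 3: reading off $b$.** Let $e\le k$ be the exponent of $x_{\bar a}$ in $f$, so that $x_ax_{\bar a}\partial_{\bar a}f=eg$. In each case below, the right side of (4) is congruent to a multiple of $g$. Since $g\not\equiv0$, this determines $b$.

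*Case $a<\bar a$.* The right side of (4) is

$$
eg+\frac12\sum_{a<c<\bar a}x_cx_{\bar c}\,\partial_{\bar a}f .
$$

In the sum we have $c,\bar c<\bar a$. So each nonzero term has a smaller exponent of $x_{\bar a}$ than $g$, and the same exponents of all later variables. These terms are therefore $\equiv0$. Hence $b=a-1-\mu_a-k+e$. By (V2) and $a,\iota\le m$,

$$
\beta-b=(\mu_1+\mu_a)+(n-\iota-a)+(k-e)\in\mathbb N .
$$

*Case $a=\bar a$.* Here $n$ is odd, $a=m+1$ and $\mu_a=0$. The right side of (4) is $\frac12x_a^2\partial_af=\frac e2g$. Hence

$$
b=m-k+\tfrac e2\in m-\tfrac12\mathbb N .
$$

*Case $a>\bar a$.* Here $\partial_{\bar a}f=0$, so $b=a-2-\mu_a-k$. Suppose that $a>\bar\iota$. Then $a-1\ge\bar\iota>m\ge\bar a$, so by (V3) the vector (3) with $c=a-1$ equals $g\otimes v$. This contradicts $g\otimes v\notin W$. Hence $a\le\bar\iota$, and by (V2),

$$
\beta-b=(\mu_1+\mu_a)+(\bar\iota-a)+k\in\mathbb N .
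$$

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Now every $F_{ac}$ acts as zero. For $b=0$ the operators (1) are the conformal vector fields themselves. So $\mathcal A$ is then the natural conformal module, and $\mathbb C$ is a trivial submodule.

Let $\mathcal A_l$ be the space of homogeneous polynomials of degree $l$, with $\mathcal A_l=0$ for $l<0$. Since $\partial_{\bar a}q=x_a$, for every $b$ we have

$$
J_a(q^jh)=(b+j+l)\,q^jx_ah-q^{j+1}\partial_{\bar a}h\qquad(h\in\mathcal A_l,\ j\ge0). \tag{5}
$$

Replacing $j$ by $j-1$, taking $h=x_{\bar a}$ and summing over $a$ gives

$$
\sum_aJ_a(q^{j-1}x_{\bar a})=(2b+2j-n)\,q^j\qquad(j\ge1). \tag{6}
$$

**Irreducibility.** Assume that $b\notin(-1-\mathbb N)\cup(\frac n2-1-\mathbb N)$. We claim that a submodule $W$ containing $\mathcal A_0+\mathcal A_1$ equals $\mathcal A$.

Let $k\ge2$ and suppose that $\mathcal A_{k-1}\subset W$. We show that $q^j\mathcal A_{k-2j}\subset W$ by descending induction on $j$.

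- For $2j>k$ there is nothing to prove.
- For $2j=k$, use (6), whose coefficient is nonzero.
- For $2j<k$, use (5) with $l=k-2j-1$. The left side lies in $W$, and so does the last term, by induction. The coefficient $b+j+l$ is nonzero because $j+l\ge1$. So $q^jx_ah\in W$ for all $a$ and all $h\in\mathcal A_l$.

Taking $j=0$ gives $\mathcal A_k\subset W$, and the claim follows.

Every nonzero submodule contains $1$, and hence contains $J_a1=bx_a$. If also $b\ne0$, the claim shows that $\mathcal A$ is irreducible.

If $b=0$ and $n$ is odd, the assumption on $b$ holds. A submodule strictly containing $\mathbb C$ contains a nonzero linear form, obtained by differentiating and subtracting a constant. It therefore contains the irreducible $\mathfrak o(n,\mathbb C)$-module $\mathcal A_1$. By the claim, $\mathcal A/\mathbb C$ is irreducible.

**Reducibility for $b=-l$, $l\in\mathbb N$.** The operators $\partial_a$, $D+b$ and $R_{ac}$ preserve $\mathbb C$. So, by the Poincaré–Birkhoff–Witt theorem, the submodule generated by $1$ is spanned by the vectors $J_{a_1}\cdots J_{a_r}1\in\mathcal A_r$. By (5) with $j=0$, its part of degree $l+1$ lies in $q\mathcal A$. It therefore does not contain $x_1^{l+1}$.

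**Reducibility for $b=\frac n2-j$, $j\ge1$.** Let $\Delta=\sum_c\partial_c\partial_{\bar c}$. Then

$$
[\Delta,x_a]=2\partial_{\bar a},\qquad[\Delta,D]=2\Delta,\qquad[\Delta,q]=2D+n .
$$

For every $b$ these give $\Delta J_a=(J_a+2x_a)\Delta+(2b+2-n)\partial_{\bar a}$. By induction on $j$,

$$
\Delta^jJ_a=(J_a+2jx_a)\Delta^j+j(2b+2j-n)\,\partial_{\bar a}\Delta^{j-1}. \tag{7}
$$

When $b=\frac n2-j$ the last term vanishes, so $\ker\Delta^j$ is stable under every $J_a$. It is also stable under $\partial_a$, $D$ and $R_{ac}$, so it is a submodule. It contains $\mathcal A_0+\mathcal A_1$, and it is proper because $\Delta^j(x_1x_n)^j=2^j(j!)^2\ne0$.

For even $n$, the choice $j=n/2$ gives $b=0$ and shows that $\mathcal A/\mathbb C$ is reducible. ∎

## 4. Two special weights

Theorems 2.6 and 3.6 of [XZ] sharpen their Main Theorem for two special kinds of weight. Both refinements also follow from Section 2.

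**The weight $\mu=(t,\dots,t,-t)$, with $n=2m$ and $t>0$.** Interchanging the indices $m$ and $m+1$ preserves the form of (1) and replaces $\mu$ by $(t,\dots,t)$, for which $\iota=m$. By Theorem 1, $\widehat V$ is irreducible for $b\notin t+m-1-\mathbb N$.

**The weight $\mu=(\frac12,\dots,\frac12)$, with $n=2m+1$.** Here $\widehat V$ is irreducible for all $b\notin m-\frac12\mathbb N$. By Theorem 1, only $b=\beta=m+\frac12$ needs attention. If $\widehat V$ were reducible for this value, Step 3 would force $a=\bar\iota=m+2$ and $k=0$, that is, $g=x_{m+2}$.

Put $R=R_{m+2,m+1}$. Since $\mu_m=\frac12$, we have $F_{m+2,m+1}^2v=0$, and therefore

$$
x_{m+2}\otimes v=R^2(x_m\otimes v)+2R(x_{m+1}\otimes v).
$$

The right side lies in $W$ by the minimality of $g$, a contradiction.

## References

[CC] N. Cantarini and F. Caselli, *Low degree morphisms of E(5,10)-generalized Verma modules*, arXiv:1903.11438.

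[He] H. He, *On the reducibility of scalar generalized Verma modules of abelian type*, arXiv:1501.01884.

[Hu] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Graduate Texts in Mathematics 9, Springer, 1972.

[J] J. C. Jantzen, *Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren*, Math. Ann. 226 (1977), 53–65.

[PTY] J. Penedones, E. Trevisani and M. Yamazaki, *Recursion relations for conformal blocks*, arXiv:1509.00428.

[S] G. Shen, *Graded modules of graded Lie algebras of Cartan type (I): mixed products of modules*, Sci. Sinica Ser. A 29 (1986), 570–581.

[X] X. Xu, *Representations of Lie Algebras and Partial Differential Equations*, arXiv:1601.07646.

[XiZ] W. Xiao and A. Zhang, *Jantzen coefficients and simplicity of generalized Verma modules*, arXiv:2004.08755.

[XZ] X. Xu and Y. Zhao, *Generalized conformal representations of orthogonal Lie algebras*, arXiv:1105.1254. All statements and equation numbers quoted above refer to this version.
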